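# Exact laws for Tsallis temperature fluctuations in cosmic ray showers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the dependence of the depth and muon number of air showers on the Tsallis index $q$, which has so far been studied by simulating the first interaction. Our collision model conserves energy in every event and has the negative binomial multiplicity used in those simulations. At every mean multiplicity, we prove that the mean depth grows and the mean muon number falls with $q$, and we give sharp bounds on both changes. At given inelasticity both variances grow for $1\le q\le2$, under explicit conditions on the subshowers. A fluctuating inelasticity reverses the trend of the depth variance at large multiplicity. We also solve a scale-invariant cascade with Tsallis statistics in all generations. There, raising $q$ lowers the exponent of the muon number, and $q=1.5$ deepens the shower by up to 30 g/cm².

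## 1 Introduction

Measurements at the Pierre Auger Observatory disagree with air shower simulations in two ways. The number of muons $N_\mu$ is larger than predicted [1], and the data favor a depth of maximum $X_{\max}$ that is deeper by a few tens of g/cm² [2]. The Collaboration has recently interpreted the second effect as a sign that energy is shared more unevenly among the secondaries than most models assume [3].

Temperature fluctuations are one source of such unevenness, and they lead to Tsallis statistics [4, 5, 6]. Let the inverse temperature be $G/T$, where $G$ is gamma distributed with mean 1 and variance $q-1=1/k$. The Boltzmann factor is then replaced by

$$\varphi_q(t)=\langle e^{-tG}\rangle=[1+(q-1)t]^{-1/(q-1)},\qquad \varphi_1(t)=e^{-t},\tag{1}$$

and a Poisson multiplicity of mean $n$ becomes negative binomial [7]:

$$P(j)=\frac{\Gamma(j+k)}{j!\,\Gamma(k)}\Big(\frac nk\Big)^j\Big(1+\frac nk\Big)^{-j-k}.\tag{2}$$

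Abrahão et al. [8] used these distributions for the first interaction of $10^{18}$ eV protons and simulated thirteen values of $q$ between 1.01 and 1.5. They found Pearson coefficients with $q$ of $0.84$ for $\langle X_{\max}\rangle$, $0.21$ for $\sigma(X_{\max})$, $-0.91$ for $\langle N_\mu\rangle$ and $0.88$ for $\sigma(N_\mu)$. They explained these trends qualitatively with the Heitler–Matthews model [9].

Other modifications of hadronic interactions have been scanned by simulation [10, 11]. The closest analytic work is that of Cazon and collaborators [12, 13, 14]. They showed that $N_\mu$ and $X_{\max}$ follow the sums $\sum x_i^\beta$ and $-\sum x_i\ln x_i$ over the energy fractions of the first interaction, whose distributions they obtained from event generators. We use their variables. To our knowledge, their dependence on $q$ has not been derived, and Tsallis statistics has not been treated beyond the first interaction.

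Our aim is to determine the sign and size of the effect of $q$ exactly, for both means and widths. Section 2 defines the model and proves two general propositions. Section 3 applies them to the four observables and extends them to the whole cascade. Section 4 gives the conclusions. No simulations are used.

## 2 Calculations

A proton of energy $E$ interacts at depth $X_1$. A leading hadron keeps the fraction $1-K$ of the energy, where the inelasticity $K\in(0,1]$ may be random. We represent the remaining energy by the unit interval and cut it at the points of a Poisson process of rate $b=nG$. The $N$ pieces $x_1,\dots,x_N$ are the fractions of $KE$ carried by the produced particles. The variables $X_1$, $K$ and $G$ are independent, and $n$ is held fixed as $q$ varies, as in [8]. Masses and transverse momenta are neglected.

This is the counting construction of [7], with the leftover energy given to one last particle (see [15] for Poisson partitions of an interval). Energy is conserved in every event, and $N-1$ follows eq. (2) exactly. The temperature fluctuates from one collision to the next. Fluctuations within a collision are added at the end of section 3.

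We consider additive observables $O=O_0+\sum_iO_i$. Given $K$ and the $x_i$, the terms are independent. The term $O_0$ accounts for $X_1$ and the leading hadron, and does not depend on the cuts. The term $O_i$ has mean $h(x_i)$ and variance $v(x_i)$, which include the random choice of species. We assume that $h$ and $v$ are continuous on $[0,1]$, vanish at 0, are twice continuously differentiable on $(0,1]$, and satisfy $\int_0^1a(|h''|+|v''|)\,da<\infty$.

The first example is the energy-weighted depth $X$, which is the centroid of the shower profile. The same weighting underlies the estimator of $X_{\max}$ in [13]. A subshower of energy $E'$, leading or not, has mean depth $D\ln(E'/\epsilon_0)$ beyond $X_1$ and standard deviation $\sigma_0$. Thus

$$h(x)=DKx\ln(KxE/\epsilon_0),\qquad v(x)=\sigma_0^2K^2x^2.\tag{3}$$

An elongation rate of 58 g/cm² per decade [9] corresponds to $D\simeq25$ g/cm². The second example is the muon number, for which

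$$h(x)=AK^\beta x^\beta,\qquad v(x)=w\,h(x)^2,\tag{4}$$

with $A\propto E^\beta$ and $1/2<\beta<1$. If only a fraction $r$ of the secondaries produce muons, then $w\ge(1-r)/r$.

The calculation rests on one identity. Put $\kappa=-h''$. Then

$$h(x)=xh(1)+\int_0^1\kappa(a)\,[\min(x,a)-ax]\,da,$$

because both sides have the same second derivative and end values. Now sum over the pieces. The quantity $\sum_i\min(x_i,a)-a=1-a-\sum_i(x_i-a)_+$ is the length of the set of $u\in(0,1-a)$ for which the window $I=(u,u+a)$ contains a cut. Hence, in every event,

$$\sum_ih(x_i)=h(1)+\int d\nu(I)\,\mathbf 1\{I\text{ contains a cut}\},\qquad d\nu=\kappa(a)\,da\,du.\tag{5}$$

A window is empty with probability $e^{-ba}$, so the mean at fixed $b$ is

$$H(b)=h(1)+\int_0^1\kappa(a)(1-a)(1-e^{-ba})\,da.\tag{6}$$

The same count gives $\langle\sum_i(x_i-a)_+\rangle=(1-a)\varphi_q(na)$. The inclusive spectrum on $0<x<1$ is the second derivative of this function. For large $n$ and $x$ of order $1/n$, it is the Tsallis law $[1+(q-1)nx]^{-k-2}$, as expected from [16].

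**Proposition 1.** *Let $h$ be concave and not linear. At given $K$ and for every $n>0$,*

$$\langle O\rangle_1-\langle O\rangle_q=\int_0^1\kappa(a)(1-a)\,[\varphi_q(na)-e^{-na}]\,da,\tag{7}$$

*and $\langle O\rangle_q$ is strictly decreasing for $q\ge1$. For convex $h$ the trend is reversed.*

*Proof.* Averaging eq. (6) over $G$ gives eq. (7). Monotonicity follows from

$$\partial_q\ln\varphi_q(t)=k^2\ell(t/k)>0,\qquad \ell(s)=\ln(1+s)-\frac s{1+s}.\qquad\square\tag{8}$$

**Proposition 2.** *Let $h$ be concave and not linear, and suppose that*

$$c\,v''(c)\ge4\kappa(c)\int_0^ca(c+a)\kappa(a)\,da\qquad(0<c<1).\tag{9}$$

*At given $K$ and for every $n>0$, ${\rm Var}\,O$ is strictly increasing on $1\le q\le2$.*

*Proof.* Conditioning on $G$ gives

$${\rm Var}\,O={\rm Var}\,O_0+{\rm Var}\,H(nG)+\langle V(nG)\rangle,\tag{10}$$

where $V(b)=\langle\sum v(x_i)\rangle_b+{\rm Var}_b\sum h(x_i)$, and the subscript $b$ means fixed rate. We show that the second term increases strictly and that the third does not decrease.

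By eq. (6), the second term is an integral, with non-negative weight, of

$$C_q(t,t')=\varphi_q(t+t')-\varphi_q(t)\varphi_q(t')$$

at $t=na$ and $t'=na'$. Set $s=t/k$, $s'=t'/k$, $S=s+s'$ and $y=ss'/(1+S)$, so that $(1+s)(1+s')=(1+S)(1+y)$. Equation (8) gives

$$\partial_qC_q=k^2\varphi_q(t)\varphi_q(t')\big[(1+y)^k\ell(S)-\ell(s)-\ell(s')\big].$$

Direct substitution shows that

$$\ell(s)+\ell(s')-\ell(S)=\ell(y)-\frac{y}{(1+S)(1+y)}<\ell(y).$$

Comparing derivatives gives $\frac{x^2}{2(1+x)^2}\le\ell(x)\le\frac{x^2}{2(1+x)}$ for $x\ge0$. Therefore

$$\ell(y)\le\frac y2\,\frac y{1+y}=\frac y2\,\frac s{1+s}\,\frac{s'}{1+s'}<\frac y2\Big(\frac S{1+S}\Big)^2\le y\,\ell(S).$$

It follows that $\ell(s)+\ell(s')<(1+y)\ell(S)$. Hence $\partial_qC_q>0$ whenever $k\ge1$.

For the third term we first prove that $V$ is convex. Let the windows $I,J$ have lengths $a,a'$, and put $c=\max(a,a')$. By eq. (5),

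$${\rm Var}_b\sum_ih(x_i)=\iint d\nu(I)\,d\nu(J)\,\big[e^{-b|I\cup J|}-e^{-b(a+a')}\big].\tag{11}$$

Integrating over the position of the shorter window first, we have

$$\iint|I\cap J|\,du\,du'\le(1-c)\,aa'.\tag{12}$$

The bracket in eq. (11) and its first two derivatives in $b$ are $O(|I\cap J|)$, locally uniformly in $b$. We may therefore differentiate under the integral. The second derivative of the bracket is at least

$$\big[|I\cup J|^2-(a+a')^2\big]e^{-b(a+a')}\ge-2(a+a')\,|I\cap J|\,e^{-bc}.$$

We now use eq. (12), the symmetry between $a$ and $a'$, and eq. (6) with $v$ in place of $h$. They give

$$V''(b)\ge\int_0^1c(1-c)e^{-bc}\Big[c\,v''(c)-4\kappa(c)\int_0^ca(c+a)\kappa(a)\,da\Big]dc\ge0.$$

It remains to use the standard convex ordering of gamma variables [17]. For $k'<k$, write $G_k=\Lambda_k/k$ and $G_{k'}=\Lambda_{k'}/k'$, where $\Lambda$ is a gamma process. The ratio $\Lambda_{k'}/\Lambda_k$ is independent of $\Lambda_k$ and has mean $k'/k$. Thus $\langle G_{k'}\mid G_k\rangle=G_k$, and Jensen's inequality gives $\langle V(nG_{k'})\rangle\ge\langle V(nG_k)\rangle$. The case $q=1$ is Jensen's inequality itself. $\square$

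We will also need an upper bound. The bracket in eq. (11) is at most $b|I\cap J|e^{-bc}$, so

$${\rm Var}_b\sum_ih(x_i)\le2b\int_0^1c\,\kappa(c)\,e^{-bc}\int_0^ca\,\kappa(a)\,da\,dc.\tag{13}$$

## 3 Results and discussion

**Mean depth.** *The mean depth increases strictly with $q$ at every multiplicity:*

$$\langle X\rangle_q-\langle X\rangle_1=\langle K\rangle D\,\Delta_q,\qquad \Delta_q=\int_0^n\Big(1-\frac tn\Big)\frac{\varphi_q(t)-e^{-t}}{t}\,dt.\tag{14}$$

*As $n\to\infty$, $\Delta_q$ increases to $d_q=\ln k-\psi(k)$, where $\psi$ is the digamma function. For $1<q<2$,*

$$d_q-\frac{q-1}{(2-q)\,n}\le\Delta_q<d_q.\tag{15}$$

To see this, let $\zeta=-\sum x_i\ln x_i$ and $\zeta_q=\langle\zeta\rangle_q$. Equation (7) with $\kappa(a)=1/a$ gives $\zeta_1-\zeta_q=\Delta_q$, and eq. (3) then gives eq. (14). The integrand is positive and increases with $n$. Its limit is a Frullani integral, equal to $-\langle\ln G\rangle=d_q$. The lower bound follows from $(1-t/n)_+\ge1-t/n$ and $\int_0^\infty\varphi_q\,dt=1/(2-q)$.

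For $q\le1.5$ we have $d_q<0.271$. With $D=25$ g/cm², the first interaction therefore deepens the shower by less than $6.8\langle K\rangle$ g/cm², whatever the multiplicity.

**Width of the depth distribution.** *If $\sigma_0^2\ge3D^2$, the variance of $X$ at given $K$ increases strictly on $1\le q\le2$.*

This is Proposition 2 applied to $-X$, for which eq. (9) reads $2\sigma_0^2c\ge6D^2c$. For $D=25$ g/cm² it is enough that $\sigma_0\ge44$ g/cm², which is of the order of one interaction length.

The $q$-dependent part of this variance is $K^2B_q$, where $B_q=\sigma_0^2\langle\sum x_i^2\rangle+D^2\,{\rm Var}\,\zeta$. For $1<q<2$,

$$B_q-B_1\le D^2\psi'(k)+\frac{2(\sigma_0^2+D^2)}{(2-q)\,n},\qquad\lim_{n\to\infty}(B_q-B_1)=D^2\psi'(k).\tag{16}$$

Indeed, eqs. (6) and (13) give $\langle\sum x_i^2\rangle_b\le2/b$ and ${\rm Var}_b\,\zeta\le2/b$, while $\langle1/G\rangle=1/(2-q)$. The function $H$ associated with $\zeta$ satisfies $0\le bH'(b)\le1$ and $bH'(b)\to1$. So ${\rm Var}\,H(nG)$ is at most ${\rm Var}\ln G=\psi'(k)$, and tends to it by dominated convergence.

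In [8] the inelasticity fluctuates, and this matters. The mean depth at given $K$ moves by $KD\Delta_q$, so the total variance obeys

$${\rm Var}_qX-{\rm Var}_1X=\langle K^2\rangle(B_q-B_1)+2D\Delta_q\,{\rm cov}_1(K,X)+D^2\Delta_q^2\,{\rm Var}\,K.\tag{17}$$

At $q=1$, the mean depth at given $K$ is a constant plus $D[K\ln K+(1-K)\ln(1-K)-K\zeta_1]$. Equation (6) gives $\zeta_1=\ln n+\gamma-1+O(1/n)$, where $\gamma$ is Euler's constant. Hence ${\rm cov}_1(K,X)=-D\,{\rm Var}K\,\ln n+O(1)$, while the other terms in eq. (17) stay bounded. We conclude:

*For any non-constant $K$ and any $1<q<2$, temperature fluctuations make the depth distribution narrower once $n$ is large enough.*

The reason is that inelastic collisions give the shallowest showers, and these are the ones that $q$ deepens most. For uniformly distributed $K$, eq. (17) becomes

$${\rm Var}_qX-{\rm Var}_1X=\frac{D^2}{12}\big[4\psi'(k)-d_q(2\zeta_1-d_q)\big]+o(1).\tag{18}$$

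The bracket vanishes at $n\simeq80$ for $q\to1$ and at $n\simeq200$ for $q=1.5$. The two effects thus nearly cancel at multiplicities of order $10^2$. Reference [8] attributed its weak correlation for $\sigma(X_{\max})$ to the dominance of the fluctuations of $X_1$. This cancellation is a second possible cause.

**Position of the maximum.** At large multiplicity we can also treat the true $X_{\max}$. Take $K=1$, and let secondary $i$ contribute the profile $x_i\,p_i(z-X_1-D\ln x_i)$ at depth $z$. The $p_i$ are independent and identically distributed random probability densities with a common Lipschitz constant $L$. Suppose that

$$\bar p(\xi)=\int_0^\infty ye^{-y}\langle p(\xi-D\ln y)\rangle\,dy$$

has a unique maximum, at $\xi_*$. *Then, in probability as $n\to\infty$,*

$$X_{\max}-X_1+D\ln n\;\longrightarrow\;\xi_*-D\ln G.\tag{19}$$

For the proof, fix $G$ and put $\xi=z-X_1+D\ln b$. The numbers $y_i=bx_i$ are the successive gaps of a unit-rate Poisson process on $[0,b]$. The total profile is $\Phi(\xi)=b^{-1}\sum y_i\,p_i(\xi-D\ln y_i)$. By the law of large numbers it tends to $\bar p(\xi)$ in probability at each $\xi$.

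Both functions have unit area, so $\langle\int|\Phi-\bar p|\rangle=2\int\langle(\bar p-\Phi)_+\rangle\to0$. Both are $L$-Lipschitz, so $\sup|\Phi-\bar p|^2\le2L\int|\Phi-\bar p|$. Uniform convergence and uniqueness of the maximum give eq. (19).

The limiting law therefore depends on the subshower shape only through a constant shift. Relative to $q=1$, its mean grows by $Dd_q$ and its variance by $D^2\psi'(k)$, as for the centroid.

**Mean muon number.** *The mean muon number decreases strictly with $q$ at every multiplicity, and for $q>1$*

$$R_q<\frac{\langle N_\mu\rangle_q}{\langle N_\mu\rangle_1}<1,\qquad R_q=\frac{\Gamma(k+1-\beta)}{\Gamma(k)\,k^{1-\beta}}.\tag{20}$$

*The lower bound is approached as $n\to\infty$.*

Monotonicity is Proposition 1, and it holds for any concave, non-linear muon yield. For eq. (4) we have $\kappa(a)\propto\beta(1-\beta)a^{\beta-2}$, and eq. (6) gives

$$U_q(\beta)\equiv\Big\langle\sum_ix_i^\beta\Big\rangle=\beta(1-\beta)\int_0^\infty a^{\beta-2}\big[1-(1-a)_+\varphi_q(na)\big]\,da.\tag{21}$$

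We use $\beta(1-\beta)\int_0^\infty a^{\beta-2}(1-e^{-ba})\,da=\Gamma(1+\beta)b^{1-\beta}$ and $\langle G^{1-\beta}\rangle=R_q$. Replacing $(1-a)_+$ by 1 yields

$$U_1>\Gamma(1+\beta)n^{1-\beta},\qquad U_1-U_q<\Gamma(1+\beta)n^{1-\beta}(1-R_q).$$

In each inequality the ratio of the two sides tends to 1 as $n\to\infty$, as is seen by substituting $t=na$. Thus $U_q/U_1>R_q$, with equality in the limit. The leading hadron adds a non-negative term that depends on neither $q$ nor $n$, which proves eq. (20). For $\beta=0.9$ and $q\le1.5$, the loss is below 2.4%.

**Width of the muon distribution.** *At given $K$, $\sigma(N_\mu)$ increases strictly on $1\le q\le2$ provided that*

$$w\ge\frac{2(1-\beta)^2(2\beta+1)}{(1+\beta)(2\beta-1)}.\tag{22}$$

*The same holds for fluctuating $K$ if, in addition, ${\rm cov}_1(K^\beta,N_\mu)\le0$.*

Inserting eq. (4) into eq. (9) gives exactly eq. (22). Its right side decreases with $\beta$, and equals $0.037$ at $\beta=0.9$ and $5/14$ at $\beta=3/4$. For $r=2/3$, the neutral pions alone give $w\ge1/2$, so the condition holds for all $\beta\ge3/4$.

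For fluctuating $K$, put $\delta_q=A(U_1-U_q)$, which increases with $q$. The mean at given $K$ drops by $\delta_qK^\beta$. The variance of this mean therefore changes by

$$-2\delta_q\,{\rm cov}_1(K^\beta,N_\mu)+\delta_q^2\,{\rm Var}\,K^\beta,$$

which does not decrease with $q$ under the stated condition. Three event generators give correlations between $N_\mu$ and $K$ from $-0.15$ to $-0.04$ [12], which suggests that this is the relevant case. A negative correlation with $K$ thus strengthens the growth of $\sigma(N_\mu)$ and opposes that of $\sigma(X)$.

For $K=1$ and $n\to\infty$, eqs. (6) and (13) show that $V(b)$ is bounded, while $H(b)\sim A\Gamma(1+\beta)b^{1-\beta}$. By eq. (10), the relative variance of $N_\mu$ tends to that of $G^{1-\beta}$.

**All generations.** Now let every hadron above a critical energy $\epsilon$ interact with the same $n$, $q$ and distribution of $K$. Each produced particle is independently a hadron with probability $r<1$, and otherwise starts an electromagnetic shower. We assume $r(n+1)>1$. A hadron at or below $\epsilon$ gives one muon if its energy exceeds a threshold $E_{\rm th}\in(0,\epsilon)$, and none otherwise.

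Let $z_j$ be the energy fractions of the hadrons leaving one collision, and define

$$m_q(s)=\Big\langle\sum_jz_j^s\Big\rangle=\langle(1-K)^s\rangle+r\langle K^s\rangle U_q(s).$$

This function is continuous and strictly decreasing, with $m_q(0^+)>1>m_q(1)$. So $m_q(\beta)=1$ has a unique root $\beta=\beta_q\in(0,1)$.

*As $E\to\infty$, with $\beta=\beta_q$ and some constant $C>0$,*

$$\langle N_\mu\rangle\sim CE^{\beta},\qquad\frac{\sigma^2(N_\mu)}{\langle N_\mu\rangle^2}\to\frac{{\rm Var}\sum_jz_j^\beta}{1-m_q(2\beta)}.\tag{23}$$

*The second limit requires $\beta>1/2$. The exponent $\beta_q$ decreases strictly with $q$. For constant $K$, the limiting relative variance increases strictly on any range within $1\le q\le2$ where $\beta_q>1/2$ and eq. (22) holds with $w=(1-r)/r$.*

The limits follow from the usual renewal argument for fragmentation processes [18]. For $E>\epsilon$, the function $M(E)=\langle N_\mu\rangle/E^\beta$ obeys $M(E)=\langle\sum z_j^\beta M(z_jE)\rangle$. Since $m_q(\beta)=1$, this is an average over one step of a random walk in $-\ln E$. The steps are non-negative and non-lattice, with finite mean. Hence $M(E)$ is the mean of $M$ at the first energy that does not exceed $\epsilon$.

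By the renewal theorem [19], the overshoot of such a walk converges in law, to a density proportional to the tail probability of a step. On $(0,\epsilon]$ the function $M$ is bounded, has one jump, and is positive near $\epsilon$. So $M$ is bounded and tends to some $C>0$.

Similarly, $W(E)=\sigma^2(N_\mu)/E^{2\beta}$ obeys

$$W(E)=\Big\langle\sum_jz_j^{2\beta}W(z_jE)\Big\rangle+{\rm Var}\sum_jz_j^\beta M(z_jE).$$

The last term is bounded and tends to $C^2\,{\rm Var}\sum z_j^\beta$. The function $W$ is bounded on bounded ranges, since $N_\mu\le E/E_{\rm th}$ and $N_\mu=0$ below $E_{\rm th}$. Because $m_q(2\beta)<1$, the recursion then bounds $W$ uniformly. Taking upper and lower limits in it gives eq. (23).

By Proposition 1, $m_q(s)$ decreases strictly with $q$ for $s<1$, and so does its root. For constant $K$, the numerator in eq. (23) is

$$r^2K^{2\beta}\Big[wU_q(2\beta)+{\rm Var}\sum_ix_i^\beta\Big].$$

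First raise $q$ at fixed $\beta$. The numerator increases by Proposition 2. The denominator decreases by Proposition 1, since $x^{2\beta}$ is convex.

Next lower $\beta$ to its new value. None of $K^{2\beta}$, $U_q(2\beta)$ and $m_q(2\beta)$ decreases. Nor does ${\rm Var}\sum x_i^\beta$: in eq. (5) the window covariances $\varphi_q(n|I\cup J|)-\varphi_q(na)\varphi_q(na')$ are non-negative, and the weight $\beta(1-\beta)a^{\beta-2}$ decreases with $\beta$ for $\beta\ge1/2$. This completes the proof.

For the depth we neglect hadron decays and take a constant interaction length $\lambda$. An electromagnetic shower has mean depth $X_0\ln(E/\epsilon_0)$, with $X_0\simeq37$ g/cm². *The shift of the mean depth is then independent of the inelasticity:*

$$\langle X\rangle_q-\langle X\rangle_1=\frac{X_0\,\Delta_q}{1-r}.\tag{24}$$

To obtain this, follow a randomly chosen unit of the primary energy. At each collision it leaves the hadronic cascade with probability $(1-r)\langle K\rangle$. Each collision adds $\lambda$ to its depth on average, and lowers the logarithm of the energy of its carrier by a mean amount

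$$\eta_q=\langle K\rangle\zeta_q-\langle K\ln K+(1-K)\ln(1-K)\rangle.$$

Wald's identity gives $\langle X\rangle=X_0\ln(E/\epsilon_0)+(\lambda-X_0\eta_q)/[(1-r)\langle K\rangle]$, and eq. (24) follows.

As an example, take $r=2/3$, $n=100$ and uniform $K$, so that the root condition is $rU_q(\beta)=\beta$. Raising $q$ from 1 to 1.5 deepens the shower by about 29 g/cm², against a limit of 30 g/cm² for $n\to\infty$. The large-$n$ form of eq. (21) shows that $\beta$ falls from about 0.923 to about 0.919.

**Fluctuations within a collision.** In [8] the energies inside each event are also adjusted to a Tsallis shape, by a histogram fit. We include this feature with a rescaling in place of the fit. Draw $N$ as before and set $x_i=Y_i/\sum_jY_j$, where the $Y_i$ are independent with density $f\propto\varphi_{q'}$ and $1\le q'<2$. The case $q'=1$ is the model of section 2, and $q'=q$ corresponds to [8].

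*For $0<\beta<1$, both $\langle\sum x_i^\beta\rangle$ and $\langle\zeta\rangle$ decrease strictly in $q$ and in $q'$.* The trends of $\langle X\rangle$, $\langle N_\mu\rangle$ and $\beta_q$ therefore persist. This includes $q'\ge3/2$, where the unconstrained Tsallis energy has no mean.

For the dependence on $q'$ we use the majorization argument of [20]. Up to scale, $Y=(e^{\theta Z}-1)/\theta$, where $Z$ is a unit exponential and $\theta=(q'-1)/(2-q')$. Increasing $\theta$ replaces $Y$ by a strictly convex function of $Y$ that vanishes at zero. The new fractions $x_i'$ thus have $x_i'/x_i$ increasing with $x_i$. So there is a $c$ with $(x_i'-x_i)(x_i-c)\ge0$ for all $i$. For strictly concave $h$ and $N\ge2$, almost surely,

$$\sum_i[h(x_i')-h(x_i)]<\sum_i[h'(x_i)-h'(c)](x_i'-x_i)\le0.$$

For the dependence on $q$ we use an auxiliary variable familiar from normalized random measures [21]. Choose a particle $*$ with probability equal to its energy fraction. With an independent unit exponential $Z_0$, put $\tau=Z_0/\sum Y_j$ and $u=\tau Y_*=Z_0x_*$. Then

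$$\langle u^{\beta-1}\rangle=\Gamma(\beta)\Big\langle\sum_ix_i^\beta\Big\rangle,\qquad\langle-\ln u\rangle=\gamma+\langle\zeta\rangle,$$

so both quantities are determined by means of strictly decreasing functions of $u$.

Let $F(t)=\langle e^{-tY}\rangle$. Given $N$, the pair $(\tau,Y_*)$ has density $Nyf(y)e^{-ty}F(t)^{N-1}$. Given $\tau=t$, the density of $u$ is therefore proportional to $ue^{-u}(t+\theta u)^{-1-1/\theta}$, or to $ue^{-u-u/t}$ if $\theta=0$. It does not depend on $N$. The ratio of this density at a larger $t$ to that at a smaller $t$ increases strictly with $u$. So the conditional means of $u^{\beta-1}$ and $-\ln u$ decrease strictly with $t$. Finally,

$${\rm Prob}(\tau>t)=\langle F(t)^N\rangle=F(t)\,\varphi_q\big(n[1-F(t)]\big),$$

which increases strictly with $q$ by eq. (8). This proves the claim. The bounds (15) and (20) and the results on the widths are established only for $q'=1$.

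Table 1 collects the results for the first interaction.

| | $\langle X\rangle$ | $\sigma(X)$ | $\langle N_\mu\rangle$ | $\sigma(N_\mu)$ |
|---|---|---|---|---|
| Pearson coefficient in [8] | 0.84 | 0.21 | −0.91 | 0.88 |
| Proved trend at given $K$ | increases | increases | decreases | increases |
| With fluctuating $K$ | increases | below its $q=1$ value at large $n$ | decreases | increases if ${\rm cov}_1(K^\beta,N_\mu)\le0$ |
| Limit for $K=1$, $n\to\infty$ | shift $Dd_q$ | added variance $D^2\psi'(k)$ | factor $R_q$ | relative variance $\frac{\Gamma(k)\Gamma(k+2-2\beta)}{\Gamma(k+1-\beta)^2}-1$ |
| Value of the limit at $q=1.5$ | 6.8 g/cm² | $(20\ {\rm g/cm^2})^2$ | 0.976 | $0.078^2$ |

Table 1: Dependence on $q$. The first row refers to $X_{\max}$ in place of $X$. The increasing widths require $q\le2$ and eq. (9). The last row uses $D=25$ g/cm² and $\beta=0.9$.

## 4 Conclusions

In an energy-conserving model of temperature fluctuations, the three strong correlations reported in [8] become monotonicity theorems at finite multiplicity. The changes of the means have exact formulas and sharp bounds. The weak correlation for the depth width has no universal sign: this width grows with $q$ at given inelasticity, and a fluctuating inelasticity reverses the effect at large multiplicity.

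For fluctuations between collisions with $q\le1.5$, the first interaction alone moves the mean depth by less than 7 g/cm². Acting in all generations, the same fluctuations move it by up to 30 g/cm², which is comparable to the shift favored by the Auger data [2]. However, they lower the muon number, or its exponent in the full cascade. In this model they cannot remove both discrepancies.

These are exact statements about the model, and the numbers are shifts relative to $q=1$ rather than to a tuned event generator. The depth is the centroid of the profile, except in eq. (19). The full cascade assumes an energy-independent multiplicity. Propositions 1 and 2 allow general subshower responses, so they can also be applied to responses parametrized from detailed simulations.

## References

[1] Pierre Auger Collaboration, A. Aab et al., Phys. Rev. D **91**, 032003 (2015).

[2] Pierre Auger Collaboration, A. Abdul Halim et al., Phys. Rev. D **109**, 102001 (2024).

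[3] Pierre Auger Collaboration, "Proton-air interaction properties at $\sqrt s\simeq100$ TeV from shower-depth measurements with the Pierre Auger Observatory and their connection to the Muon Puzzle", arXiv:2607.22323.

[4] C. Tsallis, J. Stat. Phys. **52**, 479 (1988).

[5] G. Wilk and Z. Włodarczyk, Phys. Rev. Lett. **84**, 2770 (2000).

[6] C. Beck and E. G. D. Cohen, "Superstatistics", Physica A **322**, 267 (2003).

[7] G. Wilk and Z. Włodarczyk, "Fluctuations, correlations and the nonextensivity", Physica A **376**, 279 (2007).

[8] M. Abrahão, W. G. Dantas, R. M. de Almeida, D. R. Gratieri and T. J. P. Penna, "Fingerprint of Tsallis statistics in cosmic ray showers", arXiv:1606.03923.

[9] J. Matthews, Astropart. Phys. **22**, 387 (2005).

[10] R. Ulrich, R. Engel and M. Unger, Phys. Rev. D **83**, 054026 (2011).

[11] J. Blažek et al., "Modified hadronic interactions in 3-dimensional simulations", arXiv:2601.12422.

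[12] L. Cazon, R. Conceição and F. Riehn, Phys. Lett. B **784**, 68 (2018), arXiv:1803.05699.

[13] L. Cazon, R. Conceição, M. A. Martins and F. Riehn, "Probabilistic mapping between multiparticle production variables and the depth of maximum in proton-induced extensive air showers", arXiv:2504.08610.

[14] L. Cazon, R. Conceição, M. A. Martins and F. Riehn, "Forward hadron production in proton-air collisions above LHC energies through the fluctuations of extensive air showers", arXiv:2602.22105.

[15] T. Huillet, "Random partitioning problems involving Poisson point processes on the interval", arXiv:cond-mat/0412166.

[16] T. S. Biró, G. G. Barnaföldi, P. Ván and K. Ürmössy, "Statistical power-law spectra due to reservoir fluctuations", arXiv:1404.1256.

[17] M. Shaked and J. G. Shanthikumar, *Stochastic Orders*, Springer (2007).

[18] S. Janson and R. Neininger, "The size of random fragmentation trees", Probab. Theory Relat. Fields **142**, 399 (2008).

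[19] W. Feller, *An Introduction to Probability Theory and Its Applications*, vol. II, 2nd ed., Wiley (1971), chapter XI.

[20] A. W. Marshall, I. Olkin and F. Proschan, "Monotonicity of ratios of means and other applications of majorization", in *Inequalities*, ed. O. Shisha, Academic Press (1967).

[21] L. F. James, A. Lijoi and I. Prünster, Scand. J. Stat. **36**, 76 (2009).
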